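# Path decomposition at ruin for a Lévy insurance risk process beyond convolution equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin and Maller decomposed the ruinous path of a Lévy insurance risk process with convolution equivalent Lévy measure into a killed Esscher transform, one large jump and an independent final phase. We replace convolution equivalence by a necessary and sufficient condition: $Ee^{\alpha X_1}<1$ and the ruin probability belongs to $\mathcal L^{(\alpha)}$. The path then contains a random, possibly unbounded, number of large jumps. All the segments between them are approximated simultaneously, in total variation, by conditionally independent killed Esscher transforms whose common parameter tends to $\alpha$. The result covers every Lévy measure in $\mathcal L^{(\alpha)}$ for which $Ee^{\alpha X_1}<1$, and convolution equivalence is exactly the case of one large jump. An example shows that the number of large jumps can be almost linear in the reserve, and that the parameter cannot be replaced by its limit.

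## 1. Introduction

Consider a Lévy process $X$ with $X_0=0$ and Lévy measure $\Pi$, and put $\overline\Pi(x)=\Pi((x,\infty))$. Throughout, $X_t\to-\infty$ a.s. and $-X$ is not a subordinator. In the general Lévy insurance risk model, $X$ records claims less income, and a company with reserve $u$ is ruined at time $\tau(u)=\inf\{t\ge0:X_t>u\}$. Write
$$\overline X_\infty=\sup_{t\ge0}X_t,\qquad \psi(u)=P(\tau(u)<\infty),\qquad P^{(u)}=P(\,\cdot\mid\tau(u)<\infty).$$
Our subject is the whole path of $X$ under $P^{(u)}$ as $u\to\infty$.

Two regimes are classical. When $Ee^{\alpha X_1}=1$ for some $\alpha>0$, ruin typically results from an accumulation of small claims (Asmussen [2]). For subexponential claims it results from one huge claim (Asmussen and Klüppelberg [3]).

To describe the regime between them, recall that a positive tail $\overline F$ is in $\mathcal L^{(\alpha)}$ if
$$\lim_{u\to\infty}\overline F(u+x)/\overline F(u)=e^{-\alpha x},\qquad x\in\mathbb R.\tag{1.1}$$
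It is in the convolution equivalent class $\mathcal S^{(\alpha)}$ if also
$$\lim_{u\to\infty}\overline{F^{*2}}(u)/\overline F(u)\quad\text{exists and is finite}.\tag{1.2}$$
For $\Pi$, these definitions are applied to its restriction to $(1,\infty)$. Klüppelberg, Kyprianou and Maller [12] introduced the model
$$\overline\Pi\in\mathcal S^{(\alpha)}\quad\text{and}\quad Ee^{\alpha X_1}<1\qquad\text{for some }\alpha>0.\tag{1.3}$$
Under (1.3), the main theorem of Griffin and Maller [11] says that the conditioned process follows an Esscher transform $Z$ for an exponential time $\rho$, jumps to the vicinity of $u$, and continues as $u+W$ for an independent process $W$. Zachary and Foss [14] describe the single large jump for random walks.

Griffin [9] extended the decomposition to finite horizons, again for $\overline\Pi\in\mathcal S^{(\alpha)}$. Under (1.1) alone, [11, Remark 4.1] and [9, Theorem 3.1] evaluate the contribution of the paths with one large jump. Without (1.2), however, such paths can have vanishing conditional probability. In [10], Griffin studied the last excursion before ruin. He identified $\psi\in\mathcal L^{(\alpha)}$ as the property common to the Cramér and convolution equivalent cases, and noted that he knew of no other general class with this property.

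We prove a decomposition of the entire path under the assumption
$$\psi\in\mathcal L^{(\alpha)}\quad\text{and}\quad Ee^{\alpha X_1}<1\qquad\text{for some }\alpha>0.\tag{1.4}$$
This holds whenever $\overline\Pi\in\mathcal L^{(\alpha)}$ and $Ee^{\alpha X_1}<1$, so (1.2) is dispensed with altogether. Moreover, (1.4) cannot be weakened: it follows from the mere existence of a limit law for the position after the last large jump.

Under (1.4), the ruin probability need not be comparable with $\overline\Pi$, and there may be too many large jumps to treat one at a time. We first show that the tilted Lévy measure is nearly uniform around most of the jumps which the conditioned process uses. These jumps then absorb the fluctuations of all the segments between them. The second step uses the tilting method for conditional limit theorems, as in Diaconis and Freedman [7]. The idea that a large summand frees the others in total variation appears in Armendáriz and Loulakis [1].

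## 2. Path segments and notation

Paths are right continuous with left limits, and $w_{[0,t)}$ is the path $w$ sent to a cemetery state at time $t$. The law of $X$ started at $z$ is $P_z$. Note that $\psi(u)=1$ for $u<0$, and that the strong Markov property gives
$$\psi(u+v)\ge\psi(u)\psi(v)>0,\qquad v\ge0.\tag{2.1}$$

Fix $a>0$ and call a jump *large* if it exceeds $a$. Let $T_1<T_2<\cdots$ be the times of the large jumps, let $J_1,J_2,\dots$ be their sizes, and set $T_0=0$. The $i$th *segment* is
$$\xi_i=(X_{T_{i-1}+\cdot}-X_{T_{i-1}})_{[0,T_i-T_{i-1})}.$$
Its supremum is denoted by $M_i$, and its terminal value by $S_i=X_{T_i-}-X_{T_{i-1}}$. On $\{\tau(u)<\infty\}$ put
$$N=\min\{n\ge0:X_{T_n}+M_{n+1}>u\},\qquad Y_t=X_{T_N+t}-u.\tag{2.2}$$
Thus $N$ counts the large jumps in $[0,\tau(u)]$, and the path is determined by $(\xi_1,J_1,\dots,\xi_N,J_N,Y)$. The dependence on $a$ and $u$ is suppressed.

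When $Ee^{\alpha X_1}<1$, we have $Ee^{\alpha\overline X_\infty}<\infty$ by [9, Lemma 2.1], and we set
$$\beta_1=-\ln Ee^{\alpha X_1},\qquad\beta_2=1/Ee^{\alpha\overline X_\infty}.$$
For the rest of this section assume also that $\overline\Pi$ never vanishes. This is implied by (1.4), since otherwise $Ee^{\theta X_1}<1$, and so $\psi(u)\le e^{-\theta u}$, for some $\theta>\alpha$. Put
$$\lambda_a=\int_{y>a}e^{\alpha y}\Pi(dy),\qquad p=\frac{\lambda_a}{\beta_1+\lambda_a},$$
so that $p\to0$ as $a\to\infty$.

Let $X^a$ be $X$ with its large jumps removed. The function $r_a(\theta)=\overline\Pi(a)-\ln Ee^{\theta X^a_1}$ is finite and continuous for $\theta\ge0$. Where it is positive, $Ee^{\theta S_1}=\overline\Pi(a)/r_a(\theta)$, and we define
$$Q_{a,\theta}(\cdot)=E(e^{\theta S_1};\xi_1\in\cdot)/Ee^{\theta S_1}.$$
This is the law of the Esscher transform of $X^a$ with parameter $\theta$, killed at an independent exponential time of rate $r_a(\theta)$. Direct calculation gives
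$$r_a(\alpha)=\beta_1+\lambda_a=\frac{\beta_1}{1-p},\qquad Ee^{\alpha X_{T_1}}=p.\tag{2.3}$$

By continuity, we may choose $\gamma\in(0,\alpha)$, depending on $a$, such that
$$r_a>0\text{ on }[\alpha-\gamma,\alpha+\gamma],\qquad pEe^{(\alpha-\gamma)S_1}<Ee^{\alpha S_1}.\tag{2.4}$$
Then $e^{(\alpha+\gamma)X_t}1_{\{t<T_1\}}$ is a supermartingale, whence
$$P(M_1>x)\le e^{-(\alpha+\gamma)x}.\tag{2.5}$$
Finally, by the Wiener–Hopf factorization of $X^a$ at the independent exponential time $T_1$, the variables $M_1$ and $S_1-M_1$ are independent and infinitely divisible [4, Theorem VI.5].

## 3. Main results

We begin with the limiting objects of [11], which are defined whenever $Ee^{\alpha X_1}<1$. Let $Z$ be the Esscher transform of $X$ with parameter $\alpha$, let $\rho$ be exponential with rate $\beta_1$, and let
$$P(W\in\cdot)=\beta_2\int_{\mathbb R}\alpha e^{-\alpha z}P_z(X\in\cdot,\ \tau(0)<\infty)\,dz.\tag{3.1}$$
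Take the three to be independent. Theorem 3.1 of [11] states that, under (1.3),
$$\lim_{x\to\infty}\lim_{u\to\infty}E^{(u)}H\big(X_{[0,\tau(u-x))},\,X_{\tau(u-x)+\cdot}-u\big)=EH(Z_{[0,\rho)},W)\tag{3.2}$$
for all $H\in\mathcal H_b$. Here $\mathcal H_b$ consists of the bounded measurable $H$ for which $z\mapsto E_z[H(w,X);\tau(0)<\infty]$ is a.e. continuous for each $w$. That theorem also admits certain unbounded $H$, which we do not consider.

Our main theorem is stated as a coupling.

**Theorem 3.1 (Path decomposition).** *Assume (1.4), and let $b(u)\to\infty$ arbitrarily slowly. For each sufficiently large $a$ there are numbers $\varepsilon_a(u)$, tending to $0$ as $u\to\infty$, and, on an extension of the space carrying $P^{(u)}$, random variables $\Theta,\ell_1,\dots,\ell_N$ and paths $\zeta_1,\dots,\zeta_N,W$, with the following properties.*

(i) *$|\Theta-\alpha|\le\varepsilon_a(u)$, and $0\le J_i-\ell_i\le b(u)$ for all $i\le N$.*

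(ii) *Given $(N,\ell_1,\dots,\ell_N,\Theta)$, the paths $\zeta_1,\dots,\zeta_N,W$ are independent, each $\zeta_i$ has law $Q_{a,\Theta}$, and $W$ has law (3.1).*

(iii) *We have*
$$\lim_{a\to\infty}\liminf_{u\to\infty}P^{(u)}\big(N\ge1,\ \xi_i=\zeta_i\text{ for all }i\le N,\ Y-Y_0=W-W_0,\ |Y_0-W_0|\le\varepsilon_a(u)\big)=1.$$

In words, a ruinous path is built as follows:

- choose the number of large claims, their approximate sizes, and a parameter $\Theta$ close to $\alpha$;
- before each of these claims, run an independent killed Esscher transform with parameter $\Theta$;
- after the last of them, run $u+W$.

The law in the first step depends on the fine structure of $\Pi$. Up to a vanishing error, it is determined by formula (4.3) below. The small shift $Y_0-W_0$ is needed because $Y_0$ may be discrete, whereas $W_0$ has a density.

**Remark 3.1.** The measure $Q_{a,\alpha}$ is the law of $Z$ killed at the earlier of $\rho$ and its first large jump. It is therefore within $p$ of the law of $Z_{[0,\rho)}$ in total variation. Also, $Q_{a,\theta}$ is continuous in $\theta$ for this distance. Hence any fixed number of the $\zeta_i$ may be replaced by independent copies of $Z_{[0,\rho)}$. When $N=1$, this gives the description in [11], in the form of a coupling.

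The converse requires no moment assumption and no knowledge of the form of the limit.

**Theorem 3.2 (Necessity).** *Suppose there is a probability measure $\nu$ on $\mathbb R$ such that*
$$\lim_{a\to\infty}\limsup_{u\to\infty}\big|P^{(u)}(Y_0>z)-\nu((z,\infty))\big|=0\tag{3.3}$$
*whenever $\nu(\{z\})=0$. Then (1.4) holds.*

Thus (1.4), the decomposition in Theorem 3.1, and (3.3) are equivalent. The next result verifies (1.4) from the Lévy measure. It is a counterpart of ratio limit theorems for renewal sequences which go back to de Bruijn and Erdős [6].

**Proposition 3.1.** *If $\overline\Pi\in\mathcal L^{(\alpha)}$ and $Ee^{\alpha X_1}<1$, then (1.4) holds.*

We can now say precisely what convolution equivalence contributes. Let $\Pi_a$ be the restriction of $\Pi$ to $(a,\infty)$.

**Theorem 3.3 (Number of large claims).** *Under (1.4), for each $n\ge1$,*
$$\lim_{a\to\infty}\limsup_{u\to\infty}\left|P^{(u)}(N=n)-\frac{\overline{\Pi_a^{*n}}(u)}{\beta_1^n\beta_2\psi(u)}\right|=0.\tag{3.4}$$
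*Moreover, whenever $Ee^{\alpha X_1}<1$, the following are equivalent:*

(a) *$\overline\Pi\in\mathcal S^{(\alpha)}$;*

(b) *(3.2) holds for all $H\in\mathcal H_b$;*

(c) *$\psi\in\mathcal L^{(\alpha)}$ and $\lim_{a\to\infty}\liminf_{u\to\infty}P^{(u)}(N=1)=1$.*

A related converse, for the tail of the maximum of a random walk, is due to Korshunov [13]. Our last result shows that neither the multiple jumps nor the correction to $\alpha$ can be avoided.

**Theorem 3.4 (Many large claims).** *Let $\alpha>0$ and $n(u)=o(u)$. There are a Cramér–Lundberg process with $\overline\Pi\in\mathcal L^{(\alpha)}$ and $Ee^{\alpha X_1}<1$, and levels $u_j\to\infty$, such that for every integer $a\ge1$,*
$$P^{(u_j)}(N\ge n(u_j))\to1.$$
*Furthermore, $P^{(u_j)}(\xi_i=\zeta_i\text{ for all }i\le N)\to0$ in every coupling for which, given $N$, the $\zeta_i$ are independent with law $Q_{a,\alpha}$.*

## 4. Proof of path decomposition

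Assume (1.4), and fix $a$ with $\Pi((0,a])>0$. Positive constants $C,c$ may change from line to line and, unless indicated, depend only on $X$ and $a$.

The minimality in (2.2) destroys the symmetry between the segments, so we first remove it. Put
$$V_n=X_{T_n}+M_{n+1},\qquad\tilde\psi(u)=\sum_{n\ge0}P(V_n>u).$$

**Lemma 4.1.** *As $u\to\infty$, $\tilde\psi(u)/\psi(u)\to c_a:=\beta_2Ee^{\alpha M_1}/(1-p)$. Moreover, $c_a\to1$ as $a\to\infty$.*

*Proof.* The increments $V_n-V_{n-1}=(S_n-M_n)+J_n+M_{n+1}$ are i.i.d. and independent of $V_0$. Thus $V$ is a random walk which tends to $-\infty$ and has supremum $\overline X_\infty$.

The renewal measure of a random walk is the convolution of the renewal measures of its strict ascending and weak descending ladder heights [8, Chapter XII]. Here the first factor is a multiple of the law of $\sup_n(V_n-V_0)$. Hence
$$\tilde\psi(u)=\int_{[0,\infty)}\psi(u+y)\Lambda(dy),\qquad u\in\mathbb R,$$
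for a measure $\Lambda$ with $\Lambda([0,y])\le C(1+y)$.

By (1.4), $\psi(u+y)\le Ce^{-\alpha y/2}\psi(u)$ for $u,y\ge0$. So the ratio converges to $\int e^{-\alpha y}\Lambda(dy)$. To evaluate this integral, multiply the display by $\alpha e^{\alpha u}$ and integrate over $\mathbb R$. By (2.3),
$$\frac{Ee^{\alpha M_1}}{1-p}=\sum_{n\ge0}Ee^{\alpha V_n}=\frac1{\beta_2}\int e^{-\alpha y}\Lambda(dy).$$
Finally, $p\to0$ and $M_1\uparrow\overline X_\infty$ as $a\to\infty$. ∎

Define a law $\tilde P=\tilde P^{(u)}$ for a pair $(X,N)$ by
$$\tilde P(X\in\cdot,\ N=n)=P(X\in\cdot,\ V_n>u)/\tilde\psi(u).$$
Conditioning $\tilde P$ on $N$ being the least $n$ with $V_n>u$ gives $P^{(u)}$. The total variation distance between them is therefore
$$1-\psi(u)/\tilde\psi(u)\longrightarrow1-1/c_a.\tag{4.1}$$

Let $F(dy)=\lambda_a^{-1}e^{\alpha y}\Pi_a(dy)$. Let $G$ be the law of the terminal value under $Q_{a,\alpha}$, and let $\mu$ be its mean. Introduce the probability density $k$ and the integrable function $g$ given by
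$$k(x)=\frac{\alpha e^{\alpha x}P(M_1>x)}{Ee^{\alpha M_1}},\qquad g(x)=\frac{\alpha e^{\alpha x}\tilde\psi(x)}{Ee^{\alpha M_1}}=\sum_{n\ge0}p^n(F*G)^{*n}*k(x).\tag{4.2}$$
The law of $(\xi_i,J_i)_{i\le n}$ under $\tilde P$, restricted to $\{N=n\}$, is then
$$\frac{p^n}{g(u)}\,k\Big(u-\sum_{i\le n}(s_i+y_i)\Big)\prod_{i\le n}Q_{a,\alpha}(dw_i)F(dy_i),\tag{4.3}$$
where $s_i$ is the terminal value of $w_i$. In particular, the pairs $(\xi_i,J_i)_{i\le N}$ are exchangeable given $N$. Put $D=u-X_{T_N}=-Y_0$. Probabilities and expectations under $\tilde P$ involving $J_1$, $S_1$ or $D$ are understood to be taken on $\{N\ge1\}$.

We record some bounds. By (2.4), (2.5) and (4.2),
$$\int e^{\gamma|s|}G(ds)<\infty,\qquad k(x)+G*k(x)\le Ce^{-\gamma|x|},\qquad g(x)\le C(1\wedge e^{\gamma x}).\tag{4.4}$$
The analogue of (2.1) for $M_1$ gives
$$k(x+y)\le Ck(x),\qquad g(x+y)\le Cg(x),\qquad x\in\mathbb R,\ |y|\le1.\tag{4.5}$$
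By Lemma 4.1, $g(u-x)/g(u)\to1$ for each $x$. Potter's bounds [5, Theorem 1.5.6] and the boundedness of $g$ then yield
$$g(u-x)\le Ce^{\gamma|x|/2}g(u),\qquad u\ge0,\ x\in\mathbb R.\tag{4.6}$$
Consequently $e^{-\gamma u}=o(g(u))$, and $G^{*m}*g(u)\sim g(u)$ for every $m$.

Set $R=\sum_{i\ge1}p^iF^{*i}*G^{*(i-1)}$. Then
$$g=k+R*G*k=k+pF*G*g.\tag{4.7}$$
Since $pF\le R$, it follows from (4.5) and (4.7) that
$$(F+R+R*G)([x,x+1])\le Cg(x),\qquad F*g\le Cg.\tag{4.8}$$

The next step transfers regularity from $g$ back to $F$. Let $\mathcal N$ be the class of bounded functions $\phi$ with at most countably many discontinuities such that $\phi(x)=O(e^{\gamma x})$ as $x\to-\infty$ and $\phi(x)=o(g(x))$ as $x\to\infty$. By (4.5), every such $\phi$ satisfies $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\phi|<\infty$.

**Lemma 4.2.** (i) *Every sequence $u_j\to\infty$ has a subsequence along which $F(u_j+\cdot)/g(u_j)$ converges vaguely to a multiple, possibly zero, of Lebesgue measure.*

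(ii) *If $\phi\in\mathcal N$ and $\int\phi=0$, then $F*\phi\in\mathcal N$ and $\int F*\phi=0$.*

*Proof.* By (4.8), there is a subsequential vague limit $\Phi$, and $\sup_x\Phi([x,x+1])<\infty$. We claim that, along the subsequence,
$$\frac{F*\phi(u_j)}{g(u_j)}=\int\phi(-y)\frac{F(u_j+dy)}{g(u_j)}\to\int\phi(-y)\Phi(dy)\tag{4.9}$$
whenever $\phi\in\mathcal N$ and $\phi(-\cdot)$ is continuous $\Phi$-a.e.

If $\pm t$ are not atoms of $\Phi$, the integrals over $|y|\le t$ converge. By (4.8), the region $y<-t$ contributes at most $C\sup_{x>t}|\phi(x)|/g(x)$. By (4.6) and (4.8), the region $y>t$ contributes $O(e^{-\gamma t/2})$, uniformly in $j$. Letting $t\to\infty$ proves (4.9).

Put $f=G*g$. It has only countably many discontinuities, since $e^{-\alpha x}f(x)$ is monotone. For $x,x'$ outside a countable set, (4.9) applies to $\phi=f(x+\cdot)-f(x'+\cdot)$. By (4.7), $F*\phi(u)=o(g(u))$ for this $\phi$. Hence $\Phi*f$ is a.e. equal to a constant, which we write as $\kappa\int f$.

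The Fourier transform of $f$ is $\widehat G\,\widehat k/(1-p\widehat F\widehat G)$. The law $G$ is an Esscher transform of an infinitely divisible law. The density $k$ is that of the difference between an Esscher transform of $M_1$ and an independent exponential variable of rate $\alpha$. Both laws are thus infinitely divisible, so $\widehat f$ has no real zero. By Wiener's theorem, the translates of $f$ span a dense subspace of $L^1$.

For continuous $\varphi$ of compact support, the function $\Phi*\varphi-\kappa\int\varphi$ is bounded and continuous, and its convolution with $f$ vanishes. It must therefore vanish itself. This proves (i).

For (ii), part (i) and (4.9) give $F*\phi(u)=o(g(u))$. The bound at $-\infty$ is preserved because $F$ is carried by $(0,\infty)$. A discontinuity of $F*\phi$ is the sum of a discontinuity of $\phi$ and an atom of $F$, so there are only countably many. The integral vanishes by Fubini's theorem. ∎

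**Lemma 4.3.** (i) *As $u\to\infty$, $\tilde P(N=0)\to0$, and $\tilde P(J_1\in B)\to pF(B)$ for bounded Borel sets $B$. Also, $\tilde E|S_1|+\tilde E|D|\le C$ for $u\ge0$.*

(ii) *For every integer $m\ge1$,*
$$\limsup_{u\to\infty}\tilde E\Big[\Big|\frac1N\sum_{i\le N}S_i-\mu\Big|;N\ge m\Big]\le Cm^{-1/2}.$$

*Proof.* Formula (4.3) gives $\tilde P(N=0)=k(u)/g(u)$ and
$$\tilde P(J_1\in dy)=\frac{G*g(u-y)}{g(u)}\,pF(dy),\qquad\tilde P(S_1\in ds)=\frac{pF*g(u-s)}{g(u)}\,G(ds).$$
Together with (4.5) and (4.8), it also gives $\tilde P(D\in[x,x+1])\le Ck(x)g(u-x)/g(u)$. Part (i) now follows from (4.4), (4.6) and (4.8).

For (ii), put $g_m=p^mF^{*m}*g$. On $\{N\ge m\}$, the vector $(S_1,\dots,S_m)$ has density $g_m(u-s)/g(u)$ with respect to $G^{\otimes m}$, where $s=s_1+\dots+s_m$. This density is at most $C^{m+1}e^{\gamma|s|/2}$. Applying Lemma 4.2(ii) $m$ times to $g(\cdot-s)-G^{*m}*g$ gives
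$$g_m(u-s)=G^{*m}*g_m(u)+o(g(u))\le(1+o(1))g(u).$$
Fatou's lemma and the finite variance of $G$ now give the asserted bound for the average of the first $m$ terms. The average of all $N$ terms is the mean of the averages over subsets of size $m$, so exchangeability completes the proof. ∎

Lemma 4.2 gives no information where $F$ is much smaller than $g$. The following lemma shows that the conditioned process seldom uses a jump from such a region. We replace the jump by a block of jumps with nearly the same total, and use the next few jumps to locate the end of the block.

**Lemma 4.4.** *There is an integer $j_0$ with the following property. Let $0<\varepsilon\le1$, and let $B$ be a union of intervals $[j,j+1)$ with integers $j\ge j_0$ satisfying $F([j,j+1))\le\varepsilon g(j)$. Then $\tilde P(J_1\in B)\le C\sqrt\varepsilon$ for all $u\ge0$.*

*Proof.* A *block* is a vector $(y_1,\dots,y_i,s_2,\dots,s_i)$ with $i\ge1$, and its *total* is the sum of its entries. Weight blocks by $p^iF^{\otimes i}\otimes G^{\otimes(i-1)}$. The image of this weight under the total is $R$.

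By (4.4), (4.6) and (4.8), the contribution of $R$ outside $[j-d,j+d]$ to $R*G*k(j)$ is at most $Ce^{-\gamma d/2}g(j)$. So, by (4.7), we may fix an integer $d$ with $R([j-d,j+d])\ge cg(j)$ for all large $j$.

If a block has total at most $j+d$ and two of its $y$'s are at least $j$, then $s_2+\dots+s_i\le d-j$. By (2.4), all such blocks together have weight at most
$$e^{\gamma(d-j)}\sum_{i\ge1}p^i\Big(\int e^{-\gamma s}G(ds)\Big)^{i-1}=o(g(j)).$$
Let $\mathcal B_j$ be the set of blocks with total in $[j-d,j+d]$ and with at most one $y$ that is at least $j$. We conclude that $\mathcal B_j$ has weight at least $cg(j)$ for $j\ge j_0$, with $j_0$ suitably large.

Fix an integer $m\ge2$. Let $\mathcal A_j$ be the set of finite sequences which either have fewer than $m$ terms, or have at least two terms $\ge j$ among their first $m$. Suppose $[j,j+1)\subset B$. In (4.3), replace $y_1\in[j,j+1)$ by a block from $\mathcal B_j$, keeping $s_1$ and all the later pairs. The argument of $k$ changes by at most $d+1$. Hence, by (4.5),
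$$\begin{aligned}&\tilde P\big(J_1\in[j,j+1),\ (J_2,\dots,J_N)\in\mathcal A_j\big)\\&\quad\le C\varepsilon\sum_{i\ge1}\tilde P\big(N\ge i,\ (J_1,\dots,J_i,S_2,\dots,S_i)\in\mathcal B_j,\ (J_{i+1},\dots,J_N)\in\mathcal A_j\big).\end{aligned}\tag{4.10}$$

We sum over $j$, noting that a block lies in at most $2d+1$ of the sets $\mathcal B_j$. At most $m$ indices $i$ satisfy $0\le N-i<m$. For the other indices, rank $J_1,\dots,J_{i+m}$ in decreasing order, breaking ties at random. On the event on the right of (4.10), at least two of the first three places go to indices greater than $i$. This last event does not depend on $j$, and by exchangeability it has probability at most $3m^2/(i+m)^2$. The sum of (4.10) over $j$ is therefore at most
$$C\varepsilon\Big(m+\sum_{i\ge1}\frac{3m^2}{(i+m)^2}\Big)\le C\varepsilon m.$$

Finally, if $J_1\in[j,j+1)$ and $(J_2,\dots,J_N)\notin\mathcal A_j$, then $N\ge m+1$ and $J_1$ ranks first or second among $J_1,\dots,J_{m+1}$. Hence $\tilde P(J_1\in B)\le C\varepsilon m+2/(m+1)$. Take $m=\lceil\varepsilon^{-1/2}\rceil+1$. ∎

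We now construct the $\ell_i$. Let $L$ be a large integer. Call an interval *flat* if all its subintervals of length $L^{-2}$, with or without endpoints, have positive $F$-measure, and the ratio of any two of these measures is at most $1+L^{-2}$. Call $y$ *regular* if $[y-L^4,y+L^4]$ is flat.

For each $\varepsilon>0$, if $j$ is large enough and $F([j,j+1))>\varepsilon g(j)$, then every point of $[j,j+1)$ is regular. Indeed, along such $j$ every limit in Lemma 4.2(i) is a positive multiple of Lebesgue measure, and the convergence is uniform over the subintervals of any bounded interval.

Given an integer $K$, call $y$ *exceptional* if $y>K$ and either $y\le K+L$ or $y$ is not regular. By the preceding paragraph and Lemmas 4.3(i) and 4.4, we can choose $K=K(L)$ so that
$$\limsup_{u\to\infty}\tilde P(J_1\text{ is exceptional})\le L^{-2},\qquad\limsup_{u\to\infty}\tilde P(J_1\le K)\le p.\tag{4.11}$$

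Given the path and $N=n\ge1$, put $\omega=L^4$ if $n\le L^3$, and $\omega=L^2$ otherwise. Draw independent variables $U_1,\dots,U_{n-1}$ uniform on $[0,L]$, and $U_n$ uniform on $[0,\omega]$. Let
$$I=\begin{cases}\varnothing,&n\le L^3,\\ \{i<n:J_i-U_i>K\},&n>L^3,\end{cases}\qquad\ell_i=\begin{cases}J_i-U_i,&i\in I\cup\{n\},\\ J_i,&\text{otherwise}.\end{cases}$$
We will condition on the data $\mathcal C=(n,I,\ell_1,\dots,\ell_n)$, with $\mathcal C=0$ when $N=0$. Writing $v=u-\sum_i\ell_i$, we have
$$D=v-\sum_{i\le n}S_i-\sum_{i\in I\cup\{n\}}U_i.$$

The *window* of $i\in I$ is $[\ell_i,\ell_i+L]$, and that of $n$ is $[\ell_n,\ell_n+\omega]$. Let $\nu_i$ be $F$ conditioned on the window of $i$ and translated by $-\ell_i$, and let $\mu_i$ be its mean.

For $|\theta|\le L^{-2}\le\gamma/2$, let $\mathbf P_\theta$ be the product measure under which $\xi_1,\dots,\xi_n$ have law $Q_{a,\alpha+\theta}$ and $U_i$, for $i\in I\cup\{n\}$, has law proportional to $e^{\theta x}\nu_i(dx)$. By (4.3), the conditional law of these variables given $\mathcal C$ has density proportional to $k(D)$ with respect to $\mathbf P_0$. Since $v$ is determined by $\mathcal C$, it follows that
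$$\frac{d\tilde P(\,\cdot\mid\mathcal C)}{d\mathbf P_\theta}\ \text{ is proportional to }\ e^{\theta D}k(D).\tag{4.12}$$

Put $m(\theta)=\mathbf E_\theta\big(\sum_{i\le n}S_i+\sum_{i\in I}U_i\big)$. Let $\Gamma$ be the set of data for which $n\ge1$, the window of $n$ is flat, and one of the following holds.

- *Case 1:* $n\le L^3$ and $L^2\le v-m(0)\le L^4-L^2$.
- *Case 2:* $n>L^3$, at least $n/2$ indices in $I$ have flat windows, and $|v-m(0)|\le nL^{-1/4}$.

**Lemma 4.5.** $\limsup_{u\to\infty}\tilde P(\mathcal C\notin\Gamma)\le4p+CL^{-1/4}$.

*Proof.* All bounds under $\tilde P$ in this proof refer to upper limits as $u\to\infty$. The event $N=0$ is negligible by Lemma 4.3.

Call $i\le N$ *bad* if $J_i\le K$ or $J_i$ is exceptional. By (4.11) and exchangeability, the index $N$ is bad with probability at most $p+L^{-2}$. By Markov's inequality, more than a third of the indices are bad with probability at most $3(p+L^{-2})$. Outside these two events, all the flatness requirements are met.

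It remains to control
$$v-m(0)=\sum_{i\le n}(S_i-\mu)+\sum_{i\in I}(U_i-\mu_i)+U_n+D.\tag{4.13}$$
On $\{1\le N\le L^3\}$, the variable $U_n$ is uniform on $[0,L^4]$ and independent of the other terms. By Lemma 4.3(i) and exchangeability, their sum has expected absolute value at most $CL^3$ on this event. So the requirement in Case 1 fails with probability at most $C/L$.

On $\{N>L^3\}$, compare the second sum in (4.13) with
$$\sum_{i<n}(U_i-L/2)1_{\{J_i>K\}}.$$
Given the path and $N=n$, the latter has mean zero and variance at most $nL^2$. The terms with index $i$ in the two sums both vanish if $J_i\le K$. They differ by at most $2L$ if $J_i$ is exceptional. In the remaining case, $i\in I$ and its window is flat, so they differ by $|\mu_i-L/2|\le C/L$. Therefore, by Lemma 4.3 and (4.11),
$$\tilde E\Big[\frac{|v-m(0)|}{N};N>L^3\Big]\le C\big(L^{-3/2}+L^{-1/2}+L^{-1}+L^{-3}\big)\le CL^{-1/2}.$$
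Markov's inequality finishes the proof. ∎

We next choose the tilt. In Case 2, for large $L$ and $|\theta|\le L^{-2}$, each $U_i$ with a flat window has variance at least $cL^2$ under $\mathbf P_\theta$. Hence $m'(\theta)\ge cnL^2$ on this range. The equation $m(\theta)=v$ thus has a unique solution there, and it satisfies
$$|\theta|\le CL^{-9/4}.\tag{4.14}$$
From now on, $\theta$ denotes this solution in Case 2, and $\theta=0$ for all other data.

**Lemma 4.6.** *Fix $h>0$, and put $k_j=\int_{jh}^{(j+1)h}k(x)\,dx$. The total variation distance between the conditional law under $\tilde P$ of $(\xi_1,\dots,\xi_n,\lfloor D/h\rfloor)$ given $\mathcal C$ and the law*
$$Q_{a,\alpha+\theta}^{\otimes n}\otimes(k_j)_{j\in\mathbb Z}$$
*tends to $0$ as $L\to\infty$, uniformly in $u$ and in $\mathcal C\in\Gamma$.*

*Proof.* Take any sequence of levels and data in $\Gamma$ along which $L\to\infty$. Put
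$$B=\sum_{i\in I}U_i,\qquad A=B+U_n,\qquad\Sigma=\sum_{i\le n}(S_i-\mathbf E_\theta S_i),\qquad x_0=v-n\mathbf E_\theta S_1.$$
Then $D=x_0-\Sigma-A$. Under $\mathbf P_\theta$, the variable $A$ is independent of the segments, and $\mathbf E_\theta\Sigma^2\le Cn$.

We claim that there are numbers $\kappa_L>0$ such that, for all fixed $d,t>0$,
$$\begin{aligned}\mathbf P_\theta(x<A\le x+d)&\le(1+o(1))\kappa_Ld&&\text{uniformly in }x\in\mathbb R,\\ \mathbf P_\theta(x<A\le x+d)&=(1+o(1))\kappa_Ld&&\text{uniformly in }|x-x_0|\le t\sqrt n.\end{aligned}\tag{4.15}$$
The window of $n$ is flat, and $\theta\omega\to0$ by (4.14). So, uniformly in $x$, the probability $\mathbf P_\theta(x<U_n\le x+d)$ is at most $(1+o(1))d/\omega$, with asymptotic equality when the interval lies in $[0,\omega]$.

In Case 1 we have $A=U_n$, $\sqrt n\le L^{3/2}$, and $x_0\in[L^2,\omega-L^2]$. Hence (4.15) holds with $\kappa_L=1/\omega$.

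In Case 2, conditioning on $B$ shows that the probability in (4.15) lies between
$$(1+o(1))\frac d\omega\mathbf P_\theta(x+d-\omega\le B\le x)\quad\text{and}\quad(1+o(1))\frac d\omega\mathbf P_\theta(x-\omega\le B\le x+d).$$
Now $B$ has mean $x_0$ and variance $\sigma^2\ge cnL^2\ge cL^5$, and its summands are independent and bounded by $L$. By the Berry–Esseen theorem [8, Section XVI.5], its distribution function is within $CL/\sigma$ of the normal one with the same mean and variance. Since $L=o(\omega)$ and $\omega+t\sqrt n=o(\sigma)$, (4.15) holds with $\kappa_L=1/(\sigma\sqrt{2\pi})$.

Define
$$q_j(s)=\kappa_L^{-1}\,\mathbf E_\theta\big[e^{\theta(x_0-s-A)}k(x_0-s-A);\ \lfloor(x_0-s-A)/h\rfloor=j\big].$$
By (4.12), the conditional law in question is proportional to $q_j(\Sigma)\,Q_{a,\alpha+\theta}^{\otimes n}$.

By (4.4) and the first line of (4.15), $q_j(s)\le C_he^{-\gamma h|j|/2}$ for all $j$ and $s$. The function $k$ is Riemann integrable on bounded intervals, and $\theta\to0$. So the second line of (4.15) gives $q_j(s)\to k_j$ for each $j$, uniformly in $|s|\le t\sqrt n$. As $\mathbf P_\theta(|\Sigma|>t\sqrt n)\le C/t^2$, we conclude that
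$$\sum_j\mathbf E_\theta|q_j(\Sigma)-k_j|\to0.$$
Since $\sum_jk_j=1$, the normalizing constant tends to $1$, and the lemma follows. ∎

*Proof of Theorem 3.1.* For fixed $a$, let $L=L(u)\to\infty$ and $h=h(u)\to0$ so slowly that $L^4\le b(u)$ for large $u$, that $\limsup_u\tilde P(\mathcal C\notin\Gamma)\le4p$, and that the distance in Lemma 4.6 still tends to $0$. Construct $\mathcal C$ under $P^{(u)}$ by the same rule as under $\tilde P$, and put $\Theta=\alpha+\theta$. Then (i) holds with $\varepsilon_a(u)=h\vee L^{-2}$.

Compare two laws for $(\mathcal C,\xi_1,\dots,\xi_N,\lfloor D/h\rfloor)$: the true one, and the one which keeps the marginal of $\mathcal C$ but uses the product law of Lemma 4.6 for the rest. Under $\tilde P$ their distance is at most $4p+o(1)$. Passing to $P^{(u)}$ changes each of them by at most the quantity in (4.1).

Apply a maximal coupling conditionally on $\mathcal C$, using independent randomization, and then sample from $k$ within the resulting cell of length $h$. This gives $\zeta_1,\dots,\zeta_N$ and $D^*$ which are independent given $\mathcal C$, with laws $Q_{a,\Theta}$ and $k(x)dx$ respectively, and for which
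$$\liminf_{u\to\infty}P^{(u)}\big(N\ge1,\ \xi_i=\zeta_i\text{ for all }i\le N,\ |D-D^*|\le h\big)\ge1-4p-2(1-1/c_a).$$

Given all these variables and the path up to $T_N$, the strong Markov property shows that $Y-Y_0$ has law $P(X\in\cdot\mid M_1>x)$ with $x=D$. Couple it maximally with a path $W'$ having this law with $x=D^*$. On $\{|D-D^*|\le h\}$, the conditional probability that the two paths differ is at most
$$1-\frac{P(M_1>x+h)}{P(M_1>x-h)}\bigg|_{x=D^*}.$$
The expectation of this quantity tends to $0$ with $h$, because $D^*$ has density $k$.

The path $W'-D^*$ is independent of $(\mathcal C,\zeta_1,\dots,\zeta_N)$ and has law
$$\frac1{Ee^{\alpha M_1}}\int\alpha e^{-\alpha z}P_z(X\in\cdot,\ \tau(0)<T_1)\,dz.$$
This is (3.1) conditioned on an event of probability $\beta_2Ee^{\alpha M_1}$. A further independent randomization therefore gives $W$ satisfying (ii), with $W=W'-D^*$ with at least that probability. As $a\to\infty$, we have $p\to0$, $c_a\to1$ and $\beta_2Ee^{\alpha M_1}\to1$. This proves (iii). ∎

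## 5. The number of large claims

*Proof of Theorem 3.3.* Put $k_0(x)=\alpha e^{\alpha x}1_{\{x<0\}}$. The function $G^{*n}*k-k_0$ lies in $\mathcal N$ and has integral zero. By (4.3), Lemma 4.2(ii) and (2.3),
$$g(u)\tilde P(N=n)=p^nF^{*n}*k_0(u)+o(g(u))=\alpha e^{\alpha u}\Big(\frac{1-p}{\beta_1}\Big)^n\overline{\Pi_a^{*n}}(u)+o(g(u)).$$
Lemma 4.1 gives $g(u)\sim\alpha\beta_2e^{\alpha u}\psi(u)/(1-p)$. Therefore
$$\tilde P(N=n)=(1-p)^{n+1}\frac{\overline{\Pi_a^{*n}}(u)}{\beta_1^n\beta_2\psi(u)}+o(1),$$
and (3.4) follows from (4.1).

The implication (a)⇒(b) is the theorem of [11].

Assume (b). For $y>0$, the indicator of $\{(w,w'):\sup_tw'_t>y\}$ lies in $\mathcal H_b$, since the associated function of $z$ is monotone. Hence
$$\frac{\psi(u+y)}{\psi(u)}\to\beta_2\int\alpha e^{-\alpha z}\psi(y-z)\,dz=e^{-\alpha y}.$$
Next let $H(w,w')$ indicate that $w$ has no large jump and that $w'$ exceeds $0$ before its first large jump. Again $H\in\mathcal H_b$ by monotonicity. When the functional on the left of (3.2) equals $1$, we have $N\le1$. The right side of (3.2) is $(1-p)\beta_2Ee^{\alpha M_1}$, which tends to $1$ as $a\to\infty$. Since $P^{(u)}(N=0)\to0$ by (2.5), we obtain (c).

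Assume (c). Taking $n=1$ in (3.4) gives $\overline\Pi\sim\beta_1\beta_2\psi$, so $\overline\Pi\in\mathcal L^{(\alpha)}$. Taking $n=2$ then gives
$$\lim_{a\to\infty}\limsup_{u\to\infty}\overline{\Pi_a^{*2}}(u)/\overline\Pi(u)=0.$$
For $u>2a>2$,
$$\overline{\Pi_1^{*2}}(u)=2\int_{(1,a]}\overline\Pi(u-y)\Pi(dy)+\overline{\Pi_a^{*2}}(u).$$
Divide by $\overline\Pi(u)$, and let first $u$ and then $a$ tend to infinity. The ratio converges to $2\int_{y>1}e^{\alpha y}\Pi(dy)<\infty$, which proves (a). ∎

## 6. Necessity

*Proof of Theorem 3.2.* Put $\delta_a=P(X_t\ge0\text{ for some }t\ge T_1)$. As $a\to\infty$ we have $T_1\to\infty$, and so $\delta_a\to0$ because $X_t\to-\infty$.

Fix $y>0$. On $\{\tau(u+y)<\infty\}$, the levels $u$ and $u+y$ give the same value of $N$ unless a large jump occurs in $(\tau(u),\tau(u+y)]$. By the strong Markov property, this exception has $P^{(u)}$-probability at most $\delta_a$. Moreover, $Y_0>0$ implies $T_N=\tau(u)$. Another use of the strong Markov property gives, for any interval $A\subset(0,\infty)$,
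$$\left|\frac{\psi(u+y)}{\psi(u)}P^{(u+y)}(Y_0\in A-y)-E^{(u)}[\psi(y-Y_0);Y_0\in A]\right|\le\delta_a.\tag{6.1}$$

Write $\overline\nu$ for the tail of $\nu$, and fix $z>0$ such that $z$ and $z+1$ are not atoms. Call $y>0$ *admissible* if $z+y$, $z-y$ and $z+1-y$ are not atoms. This excludes only countably many $y$. We apply (6.1) three times with admissible $y$, letting $u\to\infty$ and then $a\to\infty$.

First take $A=(z,\infty)$. By (2.1), $\psi(y)\overline\nu(z-y)\le\overline\nu(z)$. Choosing $y$ large shows that $\overline\nu(z)>0$.

Next take $A=(z+y,\infty)$. This gives
$$\psi(u+y)/\psi(u)\to\overline\nu(z+y)/\overline\nu(z).$$
Every $y>0$ is the sum of two admissible numbers, so the ratio converges for all $y>0$. The limit is multiplicative and nonincreasing in $y$, is positive by (2.1), and tends to $0$ as $y\to\infty$. It therefore equals $e^{-\alpha y}$ for some $\alpha\in(0,\infty)$. Thus $\psi\in\mathcal L^{(\alpha)}$, and $\nu((z,z+1])>0$.

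Finally take $A=(z,z+1]$. Since $\psi(y-Y_0)\ge\psi(y)$ when $Y_0\in A$,
$$\nu(A-y)\ge e^{\alpha y}\psi(y)\nu(A).$$
Sum over a sequence $y_0,y_0+1,\dots$ of admissible numbers. The left sides add up to at most $1$, so $Ee^{\alpha\overline X_\infty}<\infty$. Dominated convergence now gives $(Ee^{\alpha X_1})^t=Ee^{\alpha X_t}\to0$, whence $Ee^{\alpha X_1}<1$. ∎

**Remark 6.1.** Condition (1.4) does not follow from $Ee^{\alpha X_1}<1$ together with $Ee^{\theta X_1}=\infty$ for all $\theta>\alpha$. Take a Cramér–Lundberg process satisfying (1.3), for which $\psi=O(\overline\Pi)$ by Section 5, and round its claims down to integers. Both moment conditions persist, and the new process satisfies $\psi(n)=O(\Pi(\{n\}))$ at the integers. This is incompatible with Lemma 4.2(i). By Theorem 3.2, $Y_0$ has no limit law for this process.

## 7. Lévy measures with exponential tails

*Proof of Proposition 3.1.* We have $\sup_{t\ge T_1}X_t=S_1+J_1+M'$, where the three terms are independent and $M'$ has the law of $\overline X_\infty$. Thus
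$$0\le\psi(u)-P(S_1+J_1+M'>u)\le P(M_1>u).$$
The right side is at most $e^{-(\alpha+\gamma)u}$ by (2.5), while $\psi(u)\ge P(S_1+J_1>u)\ge e^{-\alpha u+o(u)}$. Writing $f_a(v)=\overline\Pi(v\vee a)/\overline\Pi(a)$, we obtain, for each $a$,
$$\psi(u)\sim Ef_a(u-S_1-M').\tag{7.1}$$

Fix $x,\varepsilon>0$. For all large $a$ and all $v\in\mathbb R$,
$$(1-\varepsilon)e^{-\alpha x}f_a(v)\le f_a(v+x)\le(1+\varepsilon)e^{-\alpha x}f_a(v)+1_{\{v<a\}}.\tag{7.2}$$
The first inequality and (7.1) give $\liminf_u\psi(u+x)/\psi(u)\ge e^{-\alpha x}$. Put $\chi(s)=\limsup_u\psi(u-s)/\psi(u)$. It follows that $\chi(s)\le e^{\alpha s^+}$ and, by iteration, that
$$\psi(u-s)\le Ce^{(\alpha+\gamma)s^+}\psi(u),\qquad u\ge0,\ s\in\mathbb R.$$
By (2.4), this bound justifies Fatou's lemma for $E\psi(u-a-S_1)/\psi(u)$. The second inequality in (7.2) therefore gives
$$\chi(-x)\le(1+\varepsilon)e^{-\alpha x}+E\chi(a+S_1).\tag{7.3}$$

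It remains to show that the last term vanishes as $a\to\infty$. By (1.1), there is $\eta(y)\to0$ such that $\overline\Pi(v+y)\le\eta(y)\overline\Pi(v+1)$ for all $v\ge0$ and $y\ge1$. The compensation formula gives
$$P(X_{\tau(u)}>u+y,\ \tau(u)<\infty)=E\int_0^{\tau(u)}\overline\Pi(u-X_t+y)\,dt.$$
Comparing with the same identity at $y=1$ bounds this by $\eta(y)\psi(u)$. The strong Markov property then yields $\chi(-2y)\le\eta(y)+\psi(y)$, which tends to $0$ as $y\to\infty$.

Finally, for every $y>0$, splitting according to whether $a+S_1\le-y$ and using (2.3),
$$E\chi(a+S_1)\le\chi(-y)+e^{\alpha y}\frac{e^{\alpha a}\overline\Pi(a)}{r_a(\alpha)}\le\chi(-y)+e^{\alpha y}p.$$
In (7.3), let $a\to\infty$, then $y\to\infty$ and $\varepsilon\to0$. This gives $\chi(-x)\le e^{-\alpha x}$, as required. ∎

The example in Theorem 3.4 is a mixture of exponentials which, at widely separated levels, imitates processes satisfying Cramér's condition.

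*Proof of Theorem 3.4.* Take premium rate $2/\alpha$ and
$$\Pi(dy)=\sum_{i\ge1}c_ie^{-(\alpha+1/i)y}\,dy,\qquad y>0,$$
where the $c_i>0$ satisfy $\sum_iic_i\le1$ and are chosen below. Then $\ln Ee^{\alpha X_1}\le-1$. The ratio $\overline\Pi(u+x)/\overline\Pi(u)$ is a weighted average of the numbers $e^{-(\alpha+1/i)x}$, and the weight of each fixed $i$ tends to $0$. So $\overline\Pi\in\mathcal L^{(\alpha)}$.

Suppose $c_1,\dots,c_j$ have been chosen, and let $X^{[j]}$ be the process which uses only these terms. Its cumulant function is negative at $\alpha$ and tends to infinity at $\alpha+1/j$. It therefore has a zero $\alpha_j$ between these points.

Let $\mu_a^{[j]}(\theta)$ be the mean terminal value under the law $Q_{a,\theta}$ of $X^{[j]}$. This is strictly increasing in $\theta$, so there is $\delta_j>0$ with
$$\mu_a^{[j]}(\alpha_j)>\mu_a^{[j]}(\alpha)+3\delta_j,\qquad a=1,\dots,j.$$

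By the classical Cramér–Lundberg estimate, the ruin probability of $X^{[j]}$ is asymptotic to a positive multiple of $e^{-\alpha_ju}$. Up to time $\tau(u)$, its conditioned law thus has a density, bounded uniformly in $u$, with respect to the Esscher transform with parameter $\alpha_j$. Under that transform the process has finite positive mean, and the segments are i.i.d. with law $Q_{a,\alpha_j}$.

By the strong law of large numbers, $N/u$ therefore tends to a positive constant, and $N^{-1}\sum_{i\le N}S_i$ tends to $\mu_a^{[j]}(\alpha_j)$, both in conditional probability. Choose $u_j>j$ so that, for $X^{[j]}$ and $a=1,\dots,j$, the event
$$A_{j,a}=\Big\{N\ge n(u_j)\vee j\delta_j^{-2},\quad\frac1N\sum_{i\le N}S_i>\mu_a^{[j]}(\alpha)+2\delta_j\Big\}$$
has probability greater than $1-1/j$ given ruin at level $u_j$.

We claim there is $\eta_j>0$ such that, whenever $\sum_{i>j}ic_i\le\eta_j$, the full process satisfies
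$$P^{(u_j)}(A_{j,a})>1-2/j,\qquad|\mu_a(\alpha)-\mu_a^{[j]}(\alpha)|<\delta_j,\qquad a=1,\dots,j,\tag{7.4}$$
where $\mu_a$ is the corresponding mean for $X$.

Indeed, $X$ is obtained from $X^{[j]}$ by adding independent claims at rate at most $\eta_j/\alpha$. So the two processes agree on any fixed interval $[0,t]$ with probability tending to $1$ as $\eta_j\to0$. For both of them,
$$P(t<\tau(u_j)<\infty)\le Ee^{-\alpha(u_j-X_t)}\le e^{-t}.$$
Taking $t$ large and then $\eta_j$ small gives the first assertion in (7.4). The second follows from $\mu_a(\alpha)=-r_a'(\alpha)/r_a(\alpha)$, since the numerator and denominator each change by $O(\eta_j)$.

Put $\eta_0=1$, and choose the coefficients successively with $ic_i\le2^{-i}\min_{j<i}\eta_j$. Then (7.4) holds for all $j$, which proves the first assertion of the theorem.

For the second, fix $a$, and suppose that given $N$ the $\zeta_i$ are independent with law $Q_{a,\alpha}$. By Chebyshev's inequality, the probability that $N\ge j\delta_j^{-2}$ and the average of their terminal values exceeds $\mu_a(\alpha)+\delta_j$ is at most $C/j$. This event occurs whenever $A_{j,a}$ holds and $\xi_i=\zeta_i$ for all $i\le N$. Hence, for $j\ge a$,
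$$P^{(u_j)}(\xi_i=\zeta_i\text{ for all }i\le N)\le(C+2)/j\to0.\qquad∎$$
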